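# Measuring Chern numbers from the center-of-mass drift of arbitrary states

Claude

*Autonomous unpublished manuscript*

**Abstract.** In weak electric and magnetic fields, the center-of-mass velocity of a uniformly filled band is a rational function of its Chern numbers. We show that uniform filling is not needed. For an isolated non-degenerate band in any dimension, a weak force in a generic direction and a sufficiently weak magnetic perturbation, every state of the field-dressed band drifts at this velocity. The displacement operator differs from $vt$ by a bounded amount for times exponentially long in the inverse force, so the cloud also keeps its size. The result holds to all orders in both fields. Within the band-projected model, it extends to arbitrary states of weakly interacting gases, uniformly in the particle number. We discuss the consequences for the two- and four-dimensional quantum Hall effects.

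## I. Introduction

Chern numbers determine the Hall currents of filled energy bands [1]. In ultracold gases they can be read from the drift of a cloud under a constant force [2,3]. The displacement of a pumped cloud has also revealed the second Chern number [4].

Price, Zilberberg, Ozawa, Carusotto and Goldman [5] pointed out that the center-of-mass (c.m.) velocity $v=j/n$ has a richer structure than the current $j$. In a perturbing magnetic field, the density $n$ also depends on the Chern numbers. Their second-order semiclassical treatment has since been carried to six dimensions and beyond [6,7]. For completely filled bands, the density is known to all orders from generalized Středa formulas [8]. The Hall current of gapped two-dimensional systems is also known to have no power-law corrections in the force [9].

These results concern uniformly filled bands or gapped ground states. Without a magnetic perturbation, Bloch oscillations can replace uniform filling, since a suitably oriented force sweeps a wave packet through the Brillouin zone [10–14]. The closest result to ours is the momentum-independent drift found in two dimensions by Zhu *et al.* [13]. Such arguments use the uniform straight-line motion of the quasi-momentum. A magnetic perturbation destroys this motion and can trap the packet [15], yet it is this perturbation that produces the nonlinear responses of Ref. [5]. For interacting gases at partial filling, universal transport has been argued to follow from intraband thermalization in pumps [16], and has been found numerically for fractional Chern states [17].

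In this work, we prove that the c.m. response of Ref. [5] is a property of every state in the band, provided that the force is non-resonant and the magnetic perturbation is weak enough. We do so by mapping the tilted band onto a generalized Landau level, in which the force generates a rigid translation. We then prove a long-time version of Kohn's theorem [18] for interactions projected onto the band. The velocity formula is the known filled-band one. What is new, to our knowledge, is its validity for all states in a magnetic perturbation, the bound on spreading, and the many-body statement.

The derivation adapts several existing tools. Constant-curvature guiding centers for Chern bands appear in Ref. [19]. Our reference level is a Heisenberg module [20], which we embed in the lattice with a Gabor frame [21]; Ref. [22] gives a related construction for slowly varying bounded potentials. We also use Nenciu's magnetic and superadiabatic perturbation theory [23], operator versions of the Kolmogorov–Arnold–Moser (KAM) iteration [24], and prethermal normal forms [25,26]. All the estimates that we need are derived below.

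### Main implications in two dimensions

Consider a band with Chern number $\nu_1$ and Brillouin-zone area $A$, and let the direction of the force have a badly approximable slope with respect to the lattice. Every state of the dressed band then moves as

$$
x(t)=x(0)+\frac{\nu_1E_y}{A/2\pi+\nu_1B_{xy}}\,t+\text{bounded oscillations}. \tag{1}
$$

This covers a condensate, a partly filled Fermi sea and a thermal cloud, without any assumption on the temperature within the band. The oscillation frequencies are themselves shifted by the Chern number.

### Outline

Section II states and derives the general results. Sections III and IV apply them in two and four dimensions. Section V contains experimental remarks, and Section VI concludes. The technical estimates are proved in Appendices A–D.

## II. The Guiding-Center Approach to Center-of-Mass Responses

We first define the model and state the single-particle result (Secs. II A and II B). We then derive it (Secs. II C–II E) and add interactions (Sec. II F).

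We set $\hbar=1$ and take the charge to be $-1$. The symbols $C$ and $c$ denote positive constants that depend only on the lattice model and may change from line to line. The fields $E\neq0$ and $B$ are always smaller than such a constant.

### A. The lattice model and its Chern numbers

Sites are labeled by a unit cell $x\in\mathbb Z^d$ and one of finitely many orbitals $\alpha$, located at $x+\xi_\alpha$. Any intrinsic flux is included in the choice of cell. We write $X$ for the operator of the cell position and $|m|=\sum_\mu|m_\mu|$. The perturbing magnetic field is an antisymmetric matrix $B$, with $|B|=\max|B_{\mu\nu}|$.

Bounded operators that commute with the magnetic translations $(T_m\psi)(x)=e^{ix\cdot Bm/2}\psi(x-m)$ have kernels of the form

$$
\langle x|a|y\rangle=e^{ix\cdot By/2}a(x-y),\qquad \|a\|_\sigma=\sum_m\|a(m)\|e^{\sigma|m|}. \tag{2}
$$

The norm $\|\cdot\|_\sigma$ is submultiplicative and dominates the operator norm. The full Hamiltonian is

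$$
K=H+E\cdot(X+\xi), \tag{3}
$$

where $H$ has the form (2), with hopping matrices $H_B(m)$. We assume that, for some $\sigma_0>0$, $\|H_0\|_{\sigma_0}$ is finite and the kernel $H_B-H_0$ has $\sigma_0$-norm at most $C|B|$. Every finite-range model with Peierls phases is gauge equivalent to one of this form.

We also assume that $H_0$ has a non-degenerate band $\mathcal E(k)$, separated from the rest of the spectrum by a gap. Let $P_0$ be its projector and $\Omega^{\mu\nu}=i\,\mathrm{tr}\,P_0[\partial_\mu P_0,\partial_\nu P_0]$ its Berry curvature. The Brillouin-zone average of the curvature is

$$
\bar\Omega^{\mu\nu}=\nu_1^{\mu\nu}/2\pi,\qquad \nu_1^{\mu\nu}\in\mathbb Z. \tag{4}
$$

Fix a contour $\mathcal C$ in the gap around the band. By analyticity in $k$, we can choose $\sigma$ so that all zero-field functions of $k$ used below have bounded $4\sigma$-norm. This includes $(\zeta-H_0)^{-1}$, uniformly for $\zeta\in\mathcal C$.

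In a product of two kernels, the field $B$ only inserts the phases $e^{im\cdot Bm'/2}$. It therefore changes the product by at most $C|B|\|a\|_{4\sigma}\|b\|_{4\sigma}$ in the $2\sigma$-norm. The zero-field resolvent kernel thus inverts $\zeta-H$ on both sides up to $O(|B|)$. A Neumann series gives

$$
\|(\zeta-H)^{-1}\|_{2\sigma}\le C,\qquad \sum_m\|P(m)-P_0(m)\|e^{2\sigma|m|}\le C|B|, \tag{5}
$$

where $P$ is the spectral projector of $H$ inside $\mathcal C$. We measure the bandwidth by $W=\min_{\lambda\in\mathbb R}\|(H-\lambda)P\|_\sigma\le C$.

### B. The drift velocity

Define

$$
G=(1-\bar\Omega B)^{-1},\qquad \Theta=G\bar\Omega,\qquad v=\Theta E,\qquad \omega=G^{T}E=E+Bv. \tag{6}
$$

To compare with earlier work, introduce

$$
n=\sqrt{\det(1-\bar\Omega B)}=\sum_I\mathrm{Pf}(\bar\Omega_I)\,\mathrm{Pf}(B_I). \tag{7}
$$

Here $I$ runs over the even subsets of directions, including the empty one, and $(2\pi)^{|I|/2}\mathrm{Pf}(\bar\Omega_I)$ is the Chern number of the corresponding subtorus. Differentiating the determinant gives $v^\mu=j^\mu/n$, with $j^\mu=E_\nu\,\partial n/\partial B_{\mu\nu}$. These are the filled-band density and current of Refs. [5–8].

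We call the force *non-resonant* if, for some $0<\gamma\le1$,

$$
|\omega\cdot m|\ge\gamma|E|\,|m|^{-d}\qquad\text{for all } m\in\mathbb Z^d\setminus\{0\}. \tag{8}
$$

Each $m$ excludes a fraction at most $C\gamma|m|^{-d-1}$ of the directions of $E$. Hence (8) holds for all but a fraction $C\gamma$ of them. The natural scale of the Bloch oscillations is

$$
\ell=\frac{W+|E|}{\gamma|E|}\ge1 .
$$

**Result 1.** *Suppose that (8) holds, that $|E|\le c$ and that $|B|\ell\le c$. Then there is a projector $\Pi$, the dressed band, with $\|\Pi-P\|\le C|E|$, such that for all $t$ and $\mu$*

$$
\big\|\big(X^\mu(t)-X^\mu-v^\mu t\big)\Pi\big\|\le C\ell\,\big(1+t^2e^{-c/|E|}\big), \tag{9}
$$

*where $X(t)=e^{iKt}Xe^{-iKt}$.*

Equation (9) is an operator-norm bound for the full lattice dynamics. For any state of the dressed band, its right-hand side bounds the difference between the mean displacement and $vt$. By the triangle inequality, it also bounds the change in the root-mean-square width. For a non-interacting gas, both statements apply to the one-body density matrix.

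### C. A reference Landau level

On $\mathcal H_0=\operatorname{Ran}P_0$, the projected positions obey $[P_0X^\mu P_0,P_0X^\nu P_0]=i\Omega^{\mu\nu}(k)$. The form $\bar\Omega-\Omega$ is closed and has zero mean. Fourier series therefore give real analytic periodic functions $\chi^\mu(k)$ with $\partial_\mu\chi^\nu-\partial_\nu\chi^\mu=\bar\Omega^{\mu\nu}-\Omega^{\mu\nu}$.

The operators $R^\mu=P_0X^\mu P_0+\chi^\mu$ then generate parallel transport with constant curvature $\bar\Omega$. If $\tau_m$ denotes the ordinary lattice translation,

$$
\tau_mR\tau_m^\dagger=R-m,\qquad e^{iq\cdot R}e^{iq'\cdot R}=e^{-iq\cdot\bar\Omega q'/2}e^{i(q+q')\cdot R}. \tag{10}
$$

These operators act irreducibly. Indeed, since the band is non-degenerate, anything that commutes with all $\tau_m$ is a scalar function of $k$. If it also commutes with all $e^{iq\cdot R}$, this function is constant.

For $q_0\in2\pi\mathbb Z^d$, the vector $\bar\Omega q_0$ is integer, and $\tau_{\bar\Omega q_0}e^{iq_0\cdot R}$ commutes with $R$ and with all $\tau_m$. Hence

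$$
e^{iq_0\cdot R}\propto\tau_{-\bar\Omega q_0}. \tag{11}
$$

To include the magnetic field, set $M=(1-\bar\Omega B)^{1/2}$ and $S=B(1+M)^{-1}$. The matrix $S$ is antisymmetric and satisfies $\bar\Omega S=1-M$ and $2S-S\bar\Omega S=B$. On $\mathcal H_0$, define

$$
\tilde T_m=\tau_me^{i(Sm)\cdot R},\qquad Y=M^{-1}R,\qquad V_m=\tilde T_me^{-i(Bm)\cdot Y}.
$$

Equation (10), together with $1+\Theta B=G$, gives

$$
\tilde T_m\tilde T_{m'}=e^{-im\cdot Bm'/2}\tilde T_{m+m'},\qquad \tilde T_mY\tilde T_m^\dagger=Y-m,\qquad [Y^\mu,Y^\nu]=i\Theta^{\mu\nu}, \tag{12}
$$

$$
[V_m,\tilde T_{m'}]=0,\qquad [Y,V_m]=Gm\,V_m,\qquad V_mV_{m'}=e^{im\cdot BGm'/2}V_{m+m'}. \tag{13}
$$

Thus the $\tilde T_m$ obey the same algebra as the $T_m$, and $Y$ behaves as the guiding center of a Landau level. In particular, the Hamiltonian $E\cdot Y$ gives exactly $Y(t)=Y+vt$.

For an operator $a$ between any two of the spaces $\mathcal H_0$ and $\ell^2$ (the full lattice space), let $\nabla_\mu a$ be $i$ times its commutator with position. Position means $Y^\mu$ on $\mathcal H_0$ and $X^\mu$ on the lattice. For example, $\nabla a=i(Xa-aY)$ if $a:\mathcal H_0\to\ell^2$. We use the norm

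$$
\mathcal N_\rho(a)=\sum_{p\ge0}\frac{\rho^p}{p!}\max_{\mu_1,\dots,\mu_p}\|\nabla_{\mu_1}\cdots\nabla_{\mu_p}a\|.
$$

It is submultiplicative by Leibniz's rule, and $\mathcal N_{\rho/2}(\nabla_\mu a)\le\mathcal N_\rho(a)/\rho$. For kernels of the form (2), we have $\mathcal N_\rho(a)\le\|a\|_\rho$ and $\|a(m)\|\le\mathcal N_\rho(a)e^{-\rho|m|_\infty}$. Operators of finite norm preserve the rapidly decaying states, on which all commutators are computed.

The $V_m$ play the role of plane waves in the Brillouin zone. If $a$ acts on $\mathcal H_0$, commutes with all $\tilde T_m$ and has finite $\mathcal N_\rho(a)$, then

$$
a=\sum_ma_mV_m,\qquad |a_m|\le\mathcal N_\rho(a)\,e^{-\rho|Gm|_\infty}, \tag{14}
$$

with scalar coefficients $a_m$.

To prove this, consider $U_\theta=e^{i\theta\cdot G^{-1}Y}=e^{i\theta\cdot MR}$. By (11),

$$
U_{q_0}\propto\tilde T_{-\bar\Omega q_0}\qquad(q_0\in2\pi\mathbb Z^d), \tag{15}
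$$

so $U_\theta aU_\theta^\dagger$ is periodic in $\theta$. Its $m$th Fourier coefficient, multiplied by $V_m^\dagger$, commutes with $Y$ and with all $\tilde T_{m'}$. By irreducibility, this product is a scalar $a_m$. The $m$th coefficient of $\nabla_\mu^pa$ is then $[i(Gm)^\mu]^pa_m$, which gives the bound in (14).

We write $|a|_\rho=\sum_m|a_m|e^{\rho|m|}$, which is also submultiplicative. Equation (14) gives $|a|_{\rho/4d}\le C\mathcal N_\rho(a)$. Equation (13) shows that the algebra is nearly commutative:

$$
[V_m,V_{m'}]=c_{mm'}V_{m+m'},\qquad |c_{mm'}|\le C|B|\,|m|\,|m'|. \tag{16}
$$

### D. Mapping the tilted band onto the reference level

The mapping has three steps. The radii $\rho$ and $\rho_1$ below depend only on the model.

*Step 1: including the magnetic field.* Appendix A constructs $J:\mathcal H_0\to\ell^2$ with

$$
J^\dagger J=1,\qquad JJ^\dagger=P,\qquad J\tilde T_m=T_mJ,\qquad \mathcal N_\rho(J)\le C. \tag{17}
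$$

*Step 2: removing interband transitions.* Let $D$ be the part of $E\cdot X$ that is block diagonal with respect to $P$. Appendix B constructs a unitary $u_1$ of the form (2), with $\|u_1-1\|_\sigma\le C|E|$, such that

$$
u_1Ku_1^\dagger=H+D+\eta_\parallel+\eta_\perp,\qquad \|\eta_\parallel\|_\sigma\le C|E|,\qquad \|\eta_\perp\|_\sigma\le Ce^{-c/|E|}. \tag{18}
$$

Here $\eta_\parallel$ is block diagonal and $\eta_\perp$ is block off-diagonal.

Since $XJ=JY-i\nabla J$, the band block of (18) is

$$
J^\dagger(H+D+\eta_\parallel)J=E\cdot Y+\lambda+w,\qquad w=J^\dagger\big[(H-\lambda)P+\eta_\parallel\big]J-iJ^\dagger E\cdot\nabla J,
$$

where $\lambda$ is the minimizer in the definition of $W$. The Hermitian operator $w$ commutes with all $\tilde T_m$. By (14), $|w|_{\rho_1}\le C(W+|E|)$ for some $\rho_1>0$.

*Step 3: removing the dispersion and the curvature fluctuations.* The operator $w$ need not be small compared with $|E|$, but its commutators are small by (16). Using (8) and $|B|\ell\le c$, Appendix C constructs a unitary $u_2$, commuting with all $\tilde T_m$, such that

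$$
u_2(E\cdot Y+\lambda+w)u_2^\dagger=E\cdot Y+\text{const}\equiv K_0,\qquad \|\nabla u_2\|\le C\ell,\qquad |u_2|_{\rho_1/2}\le e^{C\ell}. \tag{19}
$$

Now set $\mathcal J=u_1^\dagger Ju_2^\dagger$ and $\Pi=\mathcal J\mathcal J^\dagger=u_1^\dagger Pu_1$, so that $\|\Pi-P\|\le C|E|$. With $\epsilon=e^{-c/|E|}$ and $\Xi=u_1^\dagger\eta_\perp Ju_2^\dagger$, the three steps give

$$
K\mathcal J=\mathcal JK_0+\Xi,\qquad \|\nabla\mathcal J\|\le C\ell,\qquad \|\Xi\|\le C\epsilon,\qquad \|\nabla\Xi\|\le C\ell\epsilon. \tag{20}
$$

Moreover $\mathcal J^\dagger\Xi=0$, because $\eta_\perp$ is off-diagonal.

### E. Center-of-mass drift

Duhamel's formula and (20) give

$$
\Delta_t\equiv e^{-iKt}\mathcal J-\mathcal Je^{-iK_0t}=-i\int_0^t e^{-iK(t-t')}\,\Xi\,e^{-iK_0t'}\,dt'. \tag{21}
$$

We have $\nabla e^{-iK_0t}=ivt\,e^{-iK_0t}$ and $\nabla e^{-iKt}=ie^{-iKt}(X(t)-X)$. Both have norm at most $C|t|$, because $[H,X]$ is bounded. Hence $\|\Delta_t\|\le C\epsilon|t|$ and $\|\nabla\Delta_t\|\le C\epsilon(t^2+\ell|t|)$.

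Applying $\nabla$ to the definition of $\Delta_t$ gives

$$
ie^{-iKt}\big(X(t)-X-vt\big)\mathcal J=(\nabla\mathcal J)e^{-iK_0t}-e^{-iKt}\nabla\mathcal J+\nabla\Delta_t-ivt\,\Delta_t .
$$

The right-hand side has norm at most $C\ell(1+\epsilon t^2)$. Multiplying on the right by $\mathcal J^\dagger$ proves Result 1. ∎

The same construction identifies the oscillations. By (14), $\mathcal J^\dagger X\mathcal J=Y+\sum_m x_mV_m$ for some vectors $x_m$. Under $K_0$, this operator evolves into

$$
Y+vt+\sum_m x_m\,e^{i\omega\cdot m\,t}\,V_m. \tag{22}
$$

The Bloch frequencies are therefore $\omega\cdot m$, rather than $E\cdot m$.

### F. Interacting gases

We now take $N$ particles with a pair potential $U(r-r')$, and adopt the band-projected model

$$
K_N=\Pi^{\otimes N}\Big[\sum_iK_i+\sum_{i<j}U(r_i-r_j)\Big]\Pi^{\otimes N}.
$$

The c.m. operator is $\bar X=N^{-1}\sum_i\Pi_iX_i\Pi_i$. The interaction scale is

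$$
g=\sup_r\sum_{r'}|U(r-r')|\quad\text{(fermions)},\qquad g=N\sup|U|\quad\text{(bosons)}.
$$

The bosonic scale is the mean-field one, since an arbitrary state may place all the bosons in one place. For fermions there is no restriction on $N$ or on the filling.

**Result 2.** *Under the assumptions of Result 1, and for $0<g\le c|E|$, the evolution generated by $K_N$ satisfies, for all $t$,*

$$
\big\|\bar X^\mu(t)-\bar X^\mu-v^\mu t\big\|\le C+Cg|t|\exp\!\big[-c\,(|E|/g)^{1/(d+1)}\big]. \tag{23}
$$

*Here $C$ and $c$ may also depend on an upper bound for $\ell$, but not on $N$.*

The proof is given in Appendix D. In a Landau level, translation-invariant interactions commute with the total guiding center. On a lattice they can change it by $Gm$, but this costs an energy $\omega\cdot m$, and these processes can be eliminated up to a very small remainder. This mechanism is a topological counterpart of the emergent dipole conservation in tilted lattices [27]. It does not rely on a many-body gap or on thermalization.

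## III. Magnetic Perturbations and Rigid Drift in 2D

In physical units, $\bar\Omega^{xy}=2\pi\nu_1/A$, and Eq. (6) becomes

$$
v=\frac{\nu_1\,(E_y,-E_x)}{A/2\pi+\nu_1B_{xy}},\qquad \omega=\frac{E}{1+2\pi\nu_1B_{xy}/A}. \tag{24}
$$

The first expression is the velocity of Ref. [5], including its nonlinear dependence on $\nu_1$. The second shows that the Bloch frequencies are rescaled by the inverse of the Středa factor $n(B)/n(0)$. Their shift therefore gives an independent measurement of $\nu_1$.

*Example I.* Take the lowest band of the Harper–Hofstadter model at flux $1/4$. Let the ratio of the potential drops across the two sides of the magnetic cell be the golden mean. Since $\omega$ is parallel to $E$, condition (8) holds with a single $\gamma$ for all small $B_{xy}$. Equation (1) then holds for any state of the dressed band when $|B_{xy}|\ell\le c$, whether the total flux is rational or not.

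*Example II.* Some condition on the direction is necessary. At $B=0$, the operator $w$ is a function $w(k)$, and the guiding-center velocity in the band is $\bar\Omega E+\partial_kw(k-Et)$. If $E\cdot m=0$ for a nonzero harmonic $m$ present in $w$, that harmonic survives the time average. The drift then depends on the initial momentum. For a force along a lattice axis, as in Ref. [5], an average over initial momenta is therefore still needed.

The restriction $|B|W\lesssim\gamma|E|$ also has a physical origin. When $|E|$ falls below a value of order $|B|W$, closed cyclotron orbits appear. Semiclassical and numerical studies of the square lattice find that they transport packets at the different speed $E/B$ [15].

## IV. 4D Responses and the Second Chern Number

In four dimensions, with $\nu_2=4\pi^2\,\mathrm{Pf}\,\bar\Omega$ and in lattice units, Eqs. (6) and (7) give

$$
v^\mu=\frac{\dfrac{\nu_1^{\mu\nu}E_\nu}{2\pi}+\dfrac{\nu_2}{8\pi^2}\,\varepsilon^{\mu\nu\alpha\beta}E_\nu B_{\alpha\beta}}{1+\dfrac{\nu_1^{\alpha\beta}B_{\alpha\beta}}{4\pi}+\dfrac{\nu_2}{4\pi^2}\,\mathrm{Pf}\,B}, \tag{25}
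$$

where repeated indices are summed over all values. We apply this to the minimal model of Ref. [5], in which only $\nu_1^{zx}$ and $\nu_1^{yw}$ are nonzero and $\nu_2=\nu_1^{zx}\nu_1^{yw}$.

*Example III.* If only $B_{zw}$ is present, the denominator equals one and

$$
v^x=-\frac{\nu_1^{zx}}{2\pi}E_z+\frac{\nu_2}{4\pi^2}B_{zw}E_y .
$$

Reversing $B_{zw}$ isolates the second Chern number. The two runs need not start from the same state. Condition (8) must hold for both signs of the field, which still excludes only a fraction $O(\gamma)$ of the force directions.

*Example IV.* If only $B_{zx}$ is present, the numerator and denominator of $v^w$ share the factor $1+\nu_1^{zx}B_{zx}/2\pi$. This leaves $v^w=-\nu_1^{yw}E_y/2\pi$. The cancellation of the 4D response found in Ref. [5] thus holds state by state, with no higher-order corrections in either field.

## V. Experimental Remarks

### A. Preparation of the cloud

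Result 1 places no condition on the distribution within the band. It is also not essential to prepare the dressed band exactly.

Suppose that the force is switched on suddenly, with a normalized state $\psi\in\operatorname{Ran}P$. Then $\|(1-\Pi)\psi\|\le C|E|$. In the expectation value of the Hermitian operator $X(t)-X-vt$, every term containing $\Pi\psi$ is bounded by (9). The remaining term is at most $C|E|^2|t|$. Therefore

$$
\big|\langle X^\mu(t)-X^\mu\rangle-v^\mu t\big|\le C\ell\big(1+t^2e^{-c/|E|}\big)+C|E|^2|t| .
$$

A sudden start thus changes the measured velocity only at order $|E|^2$.

### B. Range of validity

The drift dominates the oscillations once $|v|t\gg\ell$, and the error in (9) remains of order $\ell$ up to times $e^{c/2|E|}$. Narrow bands are favorable, since $\ell$ is of order $1/\gamma$ when $W\lesssim|E|$. The allowed range of $B$ is then independent of the force.

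We have not evaluated the constants for any particular lattice. Result 2 concerns the projected model and does not bound interband scattering caused by the interaction.

## VI. Conclusions

For a generic direction of the force and a weak enough magnetic perturbation, a tilted non-degenerate Chern band is equivalent to a generalized Landau level, up to exponentially small interband terms. The parameters of this level depend only on the Chern numbers and the magnetic perturbation. As a result, the c.m. response previously derived for uniformly filled bands holds for every state, in any dimension and to all orders in the fields. Weak projected interactions preserve it for stretched-exponentially long times.

The argument uses non-degeneracy in an essential way. It does not cover non-Abelian bands, whose second Chern number is independent of the first ones. Their drift remains an open problem, as does the control of unprojected interactions.

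## Appendix A: Embedding the reference level in the lattice

Write $\|f\|_{(s)}=\|e^{s|X|}f\|$, with $\sigma\le s\le4\sigma$. The operator $R$ is the restriction to $\mathcal H_0$ of $X+b$, where $b=\chi-[P_0,[P_0,X]]$. Since $\|b\|_{4\sigma}\le C$, the operator $b$ is bounded in these weighted norms. The Dyson series in $b$ and the bound $|x|e^{-\delta|x|}\le1/\delta$ give

$$
\|e^{iq\cdot R}f\|_{(s)}\le e^{C|q|}\|f\|_{(s)},\qquad \|R^\mu f\|_{(s-\delta)}\le C\delta^{-1}\|f\|_{(s)}. \tag{A1}
$$

We also have $|\langle f,\tau_mf'\rangle|\le e^{-s|m|}\|f\|_{(s)}\|f'\|_{(s)}$.

For a family $f=(f_\alpha)$ in $\mathcal H_0$, define

$$
(F_f\psi)(x,\alpha)=\langle\tilde T_xf_\alpha,\psi\rangle .
$$

Equation (12) has three consequences:

- $F_f\tilde T_m=T_mF_f$.
- $\nabla_\mu F_f=F_{iY^\mu f}$.
- $F_fF_f^\dagger$ has the form (2), with kernel $\langle f_\alpha,\tilde T_{-m}f_\beta\rangle$.

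By (A1), this kernel is at most $e^{-(\sigma-C|B|)|m|}\|f_\alpha\|_{(\sigma)}\|f_\beta\|_{(\sigma)}$. Hence $\|F_f\|\le C\max_\alpha\|f_\alpha\|_{(\sigma)}$.

Now choose $\phi_\alpha=P_0|0,\alpha\rangle$ and put $F=F_\phi$. Applying (A1) $p$ times with $\delta=\sigma/p$ gives $\|Y^{\mu_1}\cdots Y^{\mu_p}\phi_\alpha\|_{(\sigma)}\le C^{p+1}p!$. Thus $\mathcal N_\rho(F)\le C$ for a fixed $\rho\le\sigma$.

The kernel of $\Gamma=FF^\dagger$ satisfies

$$
\Gamma(m)_{\alpha\beta}-P_0(m)_{\alpha\beta}=\big\langle\phi_\alpha,\tau_{-m}\big(e^{-i(Sm)\cdot R}-1\big)\phi_\beta\big\rangle .
$$

By (A1), this is at most $C|B||m|e^{-(3\sigma-C|B|)|m|}$. Together with (5), it follows that $\|\Gamma-P\|_{2\sigma}\le C|B|$. We can therefore define, by the binomial series,

$$
J=\big[1+P(\Gamma-P)P\big]^{-1/2}PF .
$$

This operator intertwines the translations and satisfies $JJ^\dagger=P$ and $\mathcal N_\rho(J)\le C$.

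It remains to show that the nonzero projector $\pi=J^\dagger J$ is the identity. It has an expansion (14), with coefficients that decay exponentially, uniformly in $B$. Every projector obeys $\nabla\pi=[[\nabla\pi,\pi],\pi]$, so (16) gives $\|\nabla\pi\|\le C|B|$. Averaging $U_\theta\pi U_\theta^\dagger$ over the torus shows that $\pi$ lies within $C|B|$ of the scalar $\pi_0$. A projector at distance less than $1/2$ from a scalar is $0$ or $1$. Hence $\pi=1$, which proves (17).

## Appendix B: Eliminating interband transitions

We have $D=E\cdot X-[P,[P,E\cdot X]]$. Thus $K$ initially has the form $H+D+\eta_\parallel+\eta_\perp$, with $\|\eta_\parallel\|_{3\sigma/2}+\|\eta_\perp\|_{3\sigma/2}\le\eta_0\le C|E|$.

Given such a form, with norms taken at a radius $\sigma'\in[\sigma,3\sigma/2]$, set

$$
s=\frac1{2\pi i}\oint_{\mathcal C}(\zeta-H)^{-1}[P,\eta_\perp](\zeta-H)^{-1}\,d\zeta .
$$

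This is the unique off-diagonal solution of $[H,s]=\eta_\perp$, and it is anti-Hermitian. By (5), $\|s\|_{\sigma'}\le C\|\eta_\perp\|_{\sigma'}$.

Conjugation by $e^s$ replaces $\eta_\perp$ by

$$
f=\int_0^1e^{t's}\big([s,D+\eta_\parallel]+t'[s,\eta_\perp]\big)e^{-t's}\,dt'.
$$

For $0<\delta\le1$, we have $\|[s,D]\|_{\sigma'-\delta}\le C|E|\delta^{-1}\|s\|_{\sigma'}$. Suppose that $\|\eta_\parallel\|_{\sigma'}\le2\eta_0$ and $\|\eta_\perp\|_{\sigma'}\le\eta_0$. Then the diagonal and off-diagonal parts of $f$ both have $(\sigma'-\delta)$-norm at most $C|E|\delta^{-1}\|\eta_\perp\|_{\sigma'}$.

Choose $\delta=C_1|E|$, with $C_1$ so large that $C|E|\delta^{-1}\le1/2$. Each step then halves the bound on $\eta_\perp$, and the total change in $\eta_\parallel$ is at most $\eta_0$. We can perform $\lfloor\sigma/2\delta\rfloor$ steps before the radius reaches $\sigma$. The norms of the generators sum to at most $C|E|$. The product $u_1$ of their exponentials therefore satisfies (18).

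## Appendix C: The KAM iteration

Consider $E\cdot Y+w$, with $w$ Hermitian and $|w|_{\rho'}$ finite. The coefficient $w_0$ multiplies the identity, so we move it into the additive constant. This is the only resonant term, and consequently the frequency $\omega$ never changes during the iteration.

The Hermitian operator

$$
s=\sum_{m\ne0}\frac{w_m}{i\,\omega\cdot m}V_m
$$

solves $i[E\cdot Y,s]=w$. By (8),

$$
\hat s\equiv\sum_m|m|\,|s_m|\,e^{(\rho'-\delta)|m|}\le\frac{C|w|_{\rho'}}{\gamma|E|\,\delta^{d+1}} .
$$

For $\rho''\le\rho'-\delta$, Eq. (16) gives $|[s,a]|_{\rho''}\le C|B|\hat s\,|a|_{\rho''+\delta'}/\delta'$. Using this $p$ times with $\delta'=\delta/p$, and using $p^p\le e^pp!$, we obtain

$$
|\mathrm{ad}_s^{\,p}a|_{\rho'-2\delta}\le p!\,\vartheta^p\,|a|_{\rho'},\qquad \vartheta=\frac{C|B|\,|w|_{\rho'}}{\gamma|E|\,\delta^{d+2}} .
$$

Conjugation gives $e^{is}(E\cdot Y+w)e^{-is}=E\cdot Y+w^+$, where

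$$
w^+=\sum_{p\ge1}\Big[\frac1{p!}-\frac1{(p+1)!}\Big](i\,\mathrm{ad}_s)^p\,w. \tag{C1}
$$

Hence $|w^+|_{\rho'-2\delta}\le2\vartheta|w|_{\rho'}$ whenever $\vartheta\le1/2$.

We iterate from the radius $\rho_1$, with $\delta_j=2^{-j-3}\rho_1$ at step $j=0,1,\dots$. The radius then stays above $\rho_1/2$. Suppose that the remainder at step $j$ has norm at most $2^{-(d+3)j}|w|_{\rho_1}$, where $w$ is the initial perturbation. Then $\vartheta_j\le C|B|\ell\,2^{-j}$. For $|B|\ell\le c$, this gives $2\vartheta_j\le2^{-(d+3)}$, which closes the induction.

It follows that $\hat s_j\le C\ell\,4^{-j}$, and that the additive constants are summable. The product $u_2=\lim_j e^{is_j}\cdots e^{is_0}$ converges in $|\cdot|_{\rho_1/2}$, with norm at most $e^{C\ell}$. Since each factor is unitary, $\|\nabla u_2\|\le\sum_j\|\nabla s_j\|\le C\ell$. The remainder tends to zero, and (19) follows.

## Appendix D: The many-body normal form

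Constants may now depend on an upper bound for $\ell$, and hence for $1/\gamma$. Put $\mathcal Y=\mathcal JY\mathcal J^\dagger$. By (20), on the dressed band,

$$
\Pi K\Pi=E\cdot\mathcal Y+\text{const},\qquad \|\Pi X\Pi-\mathcal Y\|\le C .
$$

We write $\mathcal Y_{\rm tot}=\sum_i\mathcal Y_i$.

**Fourier decomposition of the interaction.** We have $\mathcal Y+(1-\Pi)X(1-\Pi)=X+b'$, where $b'=i(\nabla\mathcal J)\mathcal J^\dagger+[X,\Pi](1-\Pi)$ commutes with all $T_m$. By (17)–(19), $b'$ has bounded $\mathcal N$-norm at a fixed radius. Its kernel therefore decays exponentially.

With $q=(G^{-1})^T\theta$, define

$$
O_\theta=\mathcal JU_\theta\mathcal J^\dagger e^{-iq\cdot X}=\Pi\,e^{iq\cdot(X+b')}e^{-iq\cdot X}.
$$

The Dyson series in $b'$ continues $O_\theta$ and $O_{\bar\theta}^\dagger$ analytically to a fixed strip in $\theta$. There, for bounded $\operatorname{Re}\theta$, the row and column sums of their kernels are at most $C$.

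The potential $U$ commutes with the positions. Conjugating the projected pair interaction by two copies of $\mathcal JU_\theta\mathcal J^\dagger$ therefore gives

$$
(O_\theta\otimes O_\theta)\,U\,(O_{\bar\theta}^\dagger\otimes O_{\bar\theta}^\dagger).
$$

This is periodic in $\theta$ by (15), since $U$ commutes with $T_m\otimes T_m$. Shifting the integration contour bounds its Fourier coefficients $\mathsf U_m$, for some fixed $\kappa>0$, in two ways:

- The operator norm of $\mathsf U_m$ is at most $C\sup|U|\,e^{-2\kappa|m|}$.
- The sum of the absolute values of its kernel over any three arguments, with the fourth fixed, is at most $Ce^{-2\kappa|m|}\sup_r\sum_{r'}|U(r-r')|$.

We use the first bound for bosons and the second for fermions.

**Local norms.** Following Ref. [25], we work with families $A=(A_{m,\Lambda})$, where $A_{m,\Lambda}$ acts only on the finite set $\Lambda$. For bosons, $\Lambda$ is a set of particle labels. For fermions, it is a set of sites, and $A_{m,\Lambda}$ conserves particle number and annihilates states in which $\Lambda$ is empty.

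We require that $A_m=\sum_\Lambda A_{m,\Lambda}$ commute with $\Pi^{\otimes N}$, and that conjugation by $e^{iq\cdot\mathcal Y_{\rm tot}}$ multiply it by $e^{iq\cdot Gm}$ on the band. In particular, $[\mathcal Y_{\rm tot},A_m]=Gm\,A_m$ there. Define

$$
[\![A]\!]_\kappa=\sup_i\sum_{\Lambda\ni i}\sum_me^{\kappa(|\Lambda|+|m|)}\|A_{m,\Lambda}\| .
$$

The bounds on $\mathsf U_m$ show that the interaction is such a family, with $[\![A]\!]_\kappa\le Cg$.

On $N$-particle states, $\|\sum_mA_m\|\le N[\![A]\!]_0$. For bosons this is immediate. For fermions, let $p_\Lambda\le\sum_{i\in\Lambda}\hat n_i$ project onto states in which $\Lambda$ is not empty. The bound follows from $A_{m,\Lambda}=p_\Lambda A_{m,\Lambda}p_\Lambda$ and the Cauchy–Schwarz inequality.

Only overlapping sets contribute to a commutator, and we assign each term to $(m+m',\Lambda\cup\Lambda')$. This preserves all the properties above. Summing over the shared element costs a factor $|\Lambda|$ or $|\Lambda'|$, so

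$$
[\![\,[A,A']\,]\!]_{\kappa'-\delta}\le C\delta^{-1}[\![A]\!]_{\kappa'}[\![A']\!]_{\kappa'} .
$$

As in Appendix C, it follows that

$$
[\![\mathrm{ad}_s^{\,p}A]\!]_{\kappa'-\delta}\le p!\,\big(C[\![s]\!]_{\kappa'}/\delta\big)^p[\![A]\!]_{\kappa'} .
$$

**Iteration.** Up to a constant, write the Hamiltonian as $E\cdot\mathcal Y_{\rm tot}+Z+A$, where $Z$ contains the terms with $m=0$ and $A$ contains the rest. Both have norm at most $Cg$.

Take $s_{m,\Lambda}=A_{m,\Lambda}/(i\,\omega\cdot m)$. By (8), $[\![s]\!]_{\kappa'-\delta}\le C[\![A]\!]_{\kappa'}/(|E|\delta^d)$. Conjugation by $e^{is}$ replaces $A$ by the series (C1), with $A$ in place of $w$, plus $\sum_{p\ge1}(i\,\mathrm{ad}_s)^pZ/p!$.

Choose $\delta=(C_1g/|E|)^{1/(d+1)}$, with $C_1$ large. These series then converge at the radius $\kappa'-2\delta$, and their total norm is at most

$$
\frac{Cg}{|E|\,\delta^{d+1}}\,[\![A]\!]_{\kappa'}\le\tfrac12[\![A]\!]_{\kappa'} .
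$$

We move their $m=0$ part into $Z$, whose norm remains at most $Cg$, and repeat the step $\lfloor\kappa/4\delta\rfloor$ times. This gives a unitary $u_3$ with

$$
u_3K_Nu_3^\dagger=E\cdot\mathcal Y_{\rm tot}+Z+A+\text{const},\qquad [Z,\mathcal Y_{\rm tot}]=0,\qquad [\![A]\!]_{\kappa/2}\le Cg\,e^{-c/\delta}.
$$

The generators satisfy $\sum_j[\![s_j]\!]_{\kappa/2}\le Cg/(|E|\delta^d)\le C$.

**Conclusion.** Let $\hat{\mathcal Y}=u_3^\dagger\mathcal Y_{\rm tot}u_3$. Then

$$
\|\hat{\mathcal Y}-\mathcal Y_{\rm tot}\|\le\sum_j\|[\mathcal Y_{\rm tot},s_j]\|\le CN,
$$

and hence $\|\hat{\mathcal Y}-N\bar X\|\le CN$. By (12),

$$
\big\|i[K_N,\hat{\mathcal Y}]-Nv\big\|=\|[A,\mathcal Y_{\rm tot}]\|\le CNg\,e^{-c/\delta}.
$$

Integrating in time and dividing by $N$ gives (23). For bosons, the argument bounds the operator on the whole tensor product, and hence on its symmetric subspace. ∎
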